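\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\SSS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Delannic algebras in finite tensor categories]{The types of Delannic algebras in finite tensor categories of arbitrary characteristic}
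\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delannic algebras are Frobenius algebras endowed with a noncommutative analogue of a homogeneous total order. They come in four types, and the universal examples generate the four planar Delannoy categories of D\'ecoppet and Snyder. These authors showed that in characteristic zero only the fourth type occurs on a nonzero finite-dimensional vector space, and they left the case of positive characteristic as an open problem. We solve this problem. More generally, we prove that every nonzero Delannic algebra in a finite multitensor category is of the fourth type, with no assumption on the characteristic or on semisimplicity. To this end, we read a composition series as a walk in the ground field, and we show that all of its steps cancel except for copies of a single step of length one.
\end{abstract}

\maketitle

\section*{Introduction}

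In a finite totally ordered set with at least two elements, the number of elements above a point depends on that point, even if we count modulo a prime. The real line behaves differently when sets are measured by their compactly supported Euler characteristic: every open half line has measure $-1$. Harman and Snowden \cite{HS} developed a theory of such measures and attached symmetric monoidal categories to them. The ordered real line carries exactly four measures. They yield the four Delannoy categories, the first of which gives a semisimple tensor category in every characteristic \cite{HSS}. Coulembier, Harman and Snowden \cite{CHS} characterized these categories by universal properties, in terms of commutative Frobenius algebras with an order, the Delannic algebras.

D\'ecoppet and Snyder \cite{DS} recently removed the commutativity from this picture, in analogy with the passage from the symmetric group $S_n$ to Wang's quantum group $S_n^+$ \cite{Wang}. Their noncommutative Delannic algebras again come in four types, and the free monoidal category on an algebra of type $i$ is the $i$-th planar Delannoy category. Unlike their symmetric counterparts, these categories have morphism spaces of only exponential growth. So growth does not prevent them from having fiber functors, and one is led to ask which types can be realized on a nonzero finite-dimensional vector space.

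The following is known. There are infinitely many such realizations of type 4 \cite[Thm.~D]{DS}. In characteristic zero there are none of types 1, 2 and 3 \cite[Thm.~C]{DS}, and the same holds with vector spaces replaced by any multifusion category in characteristic zero. Removing the hypothesis on the characteristic from \cite[Thm.~C]{DS} is posed as an open problem at the end of the introduction of \cite{DS}.

In this article we remove this hypothesis, and we also remove semisimplicity of the target. Our main result, Theorem \ref{ThmMain}, states that \emph{every nonzero Delannic algebra in a finite multitensor category is of type 4}. For non-semisimple targets, this goes beyond the above results in characteristic zero as well.

Let us describe the proof for vector spaces. A Delannic algebra $A$ gives rise to a non-unital subalgebra $V$ of a matrix algebra, which is nearly its own orthogonal complement with respect to a twisted trace form (Section \ref{SectOrders}). We bring $V$ into block triangular form. Its simple quotients then define a partition of the set of diagonal positions. Each position has a twisted dimension in the ground field $\kk$, and the partial sums of these dimensions form a walk from $0$ to $\dim A$ (Section \ref{SectCases}). The blocks of the partition fall into three cases (Section \ref{SectThreeCases}): a single step from $\gamma$ to $\gamma+1$, where $\gamma$ is the measure of a half line; two steps traversing the same edge in opposite directions; or a single step of length zero. Hence
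\[[\dim A]-[0]=r\,([\gamma+1]-[\gamma])\]
for some integer $r\geq 1$. This identity holds in the \emph{free abelian group} on the set $\kk$, where $r$ does not vanish, whatever the characteristic is. It forces $\gamma=0$ and $\dim A=1$ (Section \ref{SectMain}).

Several ingredients are borrowed. The passage from Schur idempotents to subbimodules is the usual dictionary for quantum relations and quantum graphs \cite{Weaver, MRV}. The reduction of a coisotropic subalgebra modulo the nilradical of a parabolic subalgebra is familiar from the theory of Manin triples, see for instance \cite{Delorme}. We handle twisted traces by means of Shimizu's pivotal cover \cite{Shimizu}. Finally, we use a theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST} on algebras without nilpotent ideals. For the original problem on vector spaces, Wedderburn's theorem can be used in its place.

\section{Delannic algebras and multitensor categories}\label{SectPrelim}

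Unless stated otherwise, $\kk$ is an algebraically closed field of arbitrary characteristic. We mostly write $XY$ for the tensor product of two objects, and we also write $X$ for the identity morphism of $X$.

\subsection{Multitensor categories}

Our terminology is that of \cite{EGNO}. A \emph{multitensor category} $\UU$ is a locally finite $\kk$-linear abelian rigid monoidal category with bilinear tensor product. It is \emph{finite} if it is equivalent, as a linear category, to the category of finite-dimensional modules over a finite-dimensional algebra. Multifusion categories are the finite semisimple ones.

We use the following facts from \cite[Sect.~4.2, 4.3]{EGNO}. The tensor product is exact in each variable. The unit is a direct sum of pairwise non-isomorphic simple objects $\one_i$, and $\UU$ is the direct sum of the categories $\UU_{ij}=\one_i\,\UU\,\one_j$. If $X\in\UU_{ij}$ and $Y\in\UU_{jl}$ are nonzero, then so is $XY$. If $\one$ is simple, $\UU$ is called a \emph{tensor category}.

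An algebra in $\UU$ is \emph{simple} if it is nonzero and has no two-sided ideals besides $0$ and itself.

\subsection{Delannic algebras}

Let $(A,m,\eta,\Delta,\epsilon)$ be a Frobenius algebra in a linear monoidal category. It is \emph{special} if $m\Delta=\id$. For endomorphisms $f,g$ of $A$, we have the \emph{Schur product} and the \emph{transpose}
\[f*g:=m(f\otimes g)\Delta,\qquad f^t:=(A\otimes\epsilon m)(A\otimes f\otimes A)(\Delta\eta\otimes A).\]

\begin{defn}[{\cite[Def.~1.1, 1.3]{DS}}]\label{DefDelannic}
An \emph{ordered Frobenius algebra} is a special Frobenius algebra $A$ with endomorphisms $\phi_+$ and $\phi_-$ satisfying:
\begin{itemize}
\item[(i)] Totality: $\eta\epsilon=\phi_++\phi_-+\id$.
\item[(ii)] Anti-symmetry: $\phi_+^t=\phi_-$.
\item[(iii)] Transitivity:
\[m(A\otimes\phi_+)(A\otimes m)(\phi_+\otimes\phi_+\otimes A)(\Delta\otimes A)=\phi_+m(\phi_+\otimes A).\]
\item[(iv)] $\phi_\pm*\phi_\pm=\phi_\pm$ and $\phi_\pm*\phi_\mp=0$.
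\end{itemize}
It is \emph{Delannic} if there are scalars $\dim A,\gamma_+,\gamma_-\in\kk$ with $\epsilon\eta=\dim A\cdot\id_\one$ and $\epsilon\phi_\pm=\gamma_\pm\epsilon$.
\end{defn}

Transposition fixes $\id$ and $\eta\epsilon$. So in the presence of (i), condition (ii) is equivalent to $\phi_-^t=\phi_+$, and the direction in which one transposes is irrelevant. For $A\neq0$, applying $\epsilon$ to (i) gives
\begin{equation}\label{EqDim}
\dim A=\gamma_++\gamma_-+1.
\end{equation}
By \cite[Prop.~1.5]{DS}, there are four possibilities for $(\dim A,\gamma_+,\gamma_-)$. \emph{Type 1} is $(-1,-1,-1)$. \emph{Types 2 and 3} are the two triples with $\dim A=0$ and $\{\gamma_+,\gamma_-\}=\{0,-1\}$. \emph{Type 4} is $(1,0,0)$. The \emph{$i$-th planar Delannoy category} $\DD_i$ is the free linear monoidal category on a Delannic algebra of type $i$.

\subsection{The pivotal cover}

Let $\UU$ be a multitensor category. An object of its \emph{pivotal cover} $\SSS$ is an object $X$ of $\UU$ together with a two-sided dual $X^\vee$. This means that we are given two pairs of morphisms
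\[c_X:\one\to XX^\vee,\quad e_X:X^\vee X\to\one\]
and
\[\tilde c_X:\one\to X^\vee X,\quad \tilde e_X:XX^\vee\to\one,\]
each satisfying the zigzag relations. The morphisms of $\SSS$ are those morphisms $f$ of $\UU$ whose two transposes coincide; the common transpose is $f^\vee$. The category $\SSS$ is pivotal \cite{Shimizu}. We identify $X^{\vee\vee}$ with $X$, so that $c_{X^\vee}=\tilde c_X$, $\tilde e_{X^\vee}=e_X$ and so on.

Equivalently, an object of $\SSS$ is a pair $(X,p)$ with an isomorphism $p:X\to X^{**}$ in $\UU$, and morphisms have to commute with these isomorphisms. Since the double dual is exact, $\SSS$ is a multitensor category and the forgetful functor to $\UU$ is exact. The subobjects of $(X,p)$ are those subobjects of $X$ which are fixed by the lattice automorphism
\begin{equation}\label{EqSigma}
\sigma(Y):=p^{-1}(Y^{**}).
\end{equation}
In general $\SSS$ is not finite, even if $\UU$ is.

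\subsection{Traces and characters}

Let $X\in\SSS$. The \emph{partial trace} of a morphism $f:YX\to ZX$ is
\[\tr_X(f):=(Z\otimes\tilde e_X)(f\otimes X^\vee)(Y\otimes c_X):Y\to Z.\]
Here $Y$, $Z$ and $f$ only need to belong to $\UU$. We have $\tr_{XX'}=\tr_X\tr_{X'}$. If $f:YX\to ZX'$ is a morphism of $\UU$ and $g:X'\to X$ is a morphism of $\SSS$, then sliding $g$ around the closed strand gives
\begin{equation}\label{EqSlide}
\tr_X\bigl((Z\otimes g)f\bigr)=\tr_{X'}\bigl(f(Y\otimes g)\bigr).
\end{equation}

We need the following notions in $\SSS$.
\begin{itemize}
\item The \emph{dimension} of $X$ is $d(X):=e_X\tilde c_X=\tr_{X^\vee}(\id)$. If $X=X\one_j$, it is an endomorphism of $\one_j$, and we view it as a scalar.
\item The object $E=XX^\vee$ is an algebra with unit $c_X$ and multiplication $X\otimes e_X\otimes X^\vee$. It carries the \emph{trace form}
\[\beta:=\tilde e_X(X\otimes e_X\otimes X^\vee):EE\to\one.\]
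We have $E^\vee=E$ and $e_E=\tilde e_E=\beta$.
\item Consequently, the left and the right orthogonal complement of a subobject $Z\subset E$ both equal $Z^\perp:=\ker(E\to Z^\vee)$. The map $Z\mapsto Z^\perp$ is an inclusion reversing involution. The same applies to finite products of such algebras, with the orthogonal sum of the trace forms.
\item A left module $M$ over an algebra $R$ is given by an algebra morphism $\rho_M:R\to MM^\vee$. It is \emph{faithful} if $\rho_M$ is a monomorphism. Its \emph{character} is $\chi_M:=\tilde e_M\rho_M:R\to\one$, which is the partial trace of the action $RM\to M$.
\end{itemize}
If $M=M\one_j$ is a left module and $Y=Y\one_j$ is any object, then taking the trace over $Y^\vee$ first shows that
\begin{equation}\label{EqFree}
\chi_{MY^\vee}=d(Y)\chi_M.
\end{equation}

\begin{ex}\label{ExVec}
For $\UU=\Vect$, the category of finite-dimensional vector spaces, an object of $\SSS$ is a space $X$ with an automorphism $D$. We have $XX^\vee=\mathrm{End}(X)$, $\beta(x,y)=\Tr(Dxy)$ and $d(X)=\Tr(D^{-1})$.
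\end{ex}

\subsection{Flags}

Let $0=F_0\subset\ldots\subset F_l=H$ be a flag in $\SSS$, with subquotients $H_a:=F_a/F_{a-1}$. Put $F^a:=(H/F_a)^\vee\subset H^\vee$, so that $F^{a-1}/F^a=H_a^\vee$. In $E=HH^\vee$, we consider the analogues of the block upper triangular and the strictly block upper triangular matrices:
\[P:=\sum_a F_aF^{a-1},\qquad N:=\sum_a F_aF^a.\]
We also put $L_a:=H_aH_a^\vee$ and $L:=\bigoplus_a L_a$.

\begin{lem}\label{LemFlag}
With this notation, the following holds.
\begin{itemize}
\item[(a)] $P$ is the largest subobject of $E$ whose action preserves all $F_a$, and $P^\perp=N$.
\item[(b)] $N$ is an ideal of $P$ with $P/N=L$ as algebras. The restriction of $\tilde e_H$ to $P$ is induced by $\sum_a\tilde e_{H_a}$. In particular, $\beta$ induces the trace form of $L$.
\item[(c)] The left $P$-module $N$ has a filtration whose subquotients are the modules $H_aH_b^\vee$ with $a<b$.
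\item[(d)] Characters are additive on short exact sequences of modules.
\end{itemize}
\end{lem}
\begin{proof}
The two chains $(F_aH^\vee)_a$ and $(HF^b)_b$ generate a distributive lattice of subobjects of $E$. By exactness of the tensor product, we have $F_aH^\vee\cap HF^b=F_aF^b$, and the bigraded pieces are the objects $H_aH_b^\vee$. Here $P$ consists of the pieces with $a\leq b$, and $N$ consists of those with $a<b$.

(a) Let $Z_c:=F_cH^\vee+HF^c$ be the kernel of $E\to(H/F_c)F_c^\vee$. By adjunction, it is the largest subobject preserving $F_c$. It consists of the pieces with $a\leq c$ or $b>c$, hence $\bigcap_cZ_c=P$. The above quotient map is dual to the inclusion $F_cF^c\subset E$, so $Z_c=(F_cF^c)^\perp$. Thus $P=N^\perp$ and $P^\perp=N$.

(b) The restriction of $e_H$ to $F^{a-1}F_b$ vanishes for $b<a$, and it is induced by $e_{H_a}$ for $b=a$. So the product of $F_aF^{a-1}$ and $F_bF^{b-1}$ is zero for $b<a$, it lies in $F_aF^{b-1}\subset N$ for $b>a$, and modulo $N$ it is given by the multiplication of $L_a$ for $b=a$. Likewise, the restriction of $\tilde e_H$ to $F_aF^{a-1}$ is induced by $\tilde e_{H_a}$.

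(c) The intersections of $N$ with the left ideals $HF^b$ form a filtration with subquotients $F_{b-1}H_b^\vee$. Now filter $F_{b-1}$.

(d) If $H$ is a module and the $F_a$ are submodules, then $\rho_H$ has its image in $P$. So (b) gives $\chi_H=\sum_a\chi_{H_a}$.
\end{proof}

\subsection{Algebras without nilpotent ideals}

This is the only place where finiteness is essential. We quote the following result.

\begin{thm}[\cite{CST}]\label{ThmCST}
Let $R$ be an algebra in a finite tensor category, and assume that $R$ has no nonzero nilpotent ideal. Then $R$ is a finite product of simple algebras. Moreover, $R$ is exact: for every right $R$-module $M$ and every projective object $Q$, the module $QM$ is projective.
\end{thm}

\begin{lem}\label{LemMulti}
Let $R$ be an algebra without nonzero nilpotent ideals in a finite multitensor category $\UU$. Then $R$ is a finite product of simple algebras. If $M=\one_jM$ is a right $R$-module and $Q\in\UU_{jj}$ is projective, then $QM$ is a projective module.
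\end{lem}
\begin{proof}
We may assume that $\UU$ is indecomposable, so that all $\UU_{ji}$ are nonzero. Choose $X=\one_jX$ with $X\one_i\neq0$ for all $i$. The evaluation $X^*X\to\one$ is an epimorphism, so $X$ and $X^*$ define a Morita equivalence between the algebras $XX^*$ and $\one$. Hence $Y\mapsto XYX^*$ is a monoidal equivalence from $\UU$ to the category of $XX^*$-bimodules in the finite tensor category $\UU_{jj}$.

Thus $R':=XRX^*$ is an algebra in $\UU_{jj}$. Its ideals are automatically $XX^*$-subbimodules, so they correspond bijectively to those of $R$, compatibly with products. Furthermore, $M\mapsto MX^*$ is an equivalence from right $R$-modules in $\one_j\,\UU$ to right $R'$-modules in $\UU_{jj}$, and it commutes with the left action of $\UU_{jj}$. We conclude by applying Theorem \ref{ThmCST} to $R'$.
\end{proof}

Part (b) of the next proposition is a variant of the classical trace argument for relatively projective modules.

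\begin{prop}\label{PropWedderburn}
Let $\SSS$ be the pivotal cover of a finite multitensor category $\UU$. Let $R$ be an algebra in $\SSS$ having a faithful semisimple left module in $\SSS$.
\begin{itemize}
\item[(a)] $R$ is a finite product of simple algebras in $\SSS$.
\item[(b)] If the character $\chi_R$ of the left regular module vanishes, then $d(M)=0$ for every left $R$-module $M$ in $\SSS$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The structure map $p:R\to R^{**}$ is an isomorphism of algebras in $\UU$. Hence the map $\sigma$ from \eqref{EqSigma} permutes the ideals of $R$ in $\UU$ and respects their products. It therefore fixes the largest nilpotent ideal $J$, which exists since $R$ has finite length. So $J$ is a nilpotent ideal in $\SSS$. It annihilates every simple module in $\SSS$, and we infer $J=0$.

By Lemma \ref{LemMulti}, $R$ is a finite product of simple algebras in $\UU$. Its ideals are the subproducts, and $\sigma$ permutes the factors. The products over the orbits of $\sigma$ are therefore simple algebras in $\SSS$.

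(b) We may assume $M=M\one_j$. The dual $M^\vee$ is a right $R$-module, and its action $\alpha:M^\vee R\to M^\vee$ is a morphism of $\SSS$. Choose a nonzero projective object $Q\in\UU_{jj}$. By Lemma \ref{LemMulti}, the epimorphism $Q\otimes\alpha$ has an $R$-linear section $s:QM^\vee\to QM^\vee R$ in $\UU$. Writing $\mu$ for the multiplication of $R$, linearity means that
\[s(Q\otimes\alpha)=(QM^\vee\otimes\mu)(s\otimes R).\]
Since $\tr_R(\mu)=\chi_R=0$, the partial trace over $R$ of the right hand side vanishes. By \eqref{EqSlide}, we obtain
\[d(M)\,\id_Q=\tr_{M^\vee}\bigl((Q\otimes\alpha)s\bigr)=\tr_{M^\vee R}\bigl(s(Q\otimes\alpha)\bigr)=0.\qedhere\]
\end{proof}

\section{From Delannic algebras to uniform orders}\label{SectOrders}

\subsection{Uniform orders}

The following definition contains all that we need to know about a Delannic algebra.

\begin{defn}\label{DefOrder}
Let $H$ be an object of a pivotal cover $\SSS$, and let $C\subset HH^\vee$ be the image of the unit $c_H$. Thus $C$ is the direct sum of those $\one_i$ for which $\one_iH\neq0$. A \emph{uniform order} on $H$ with constant $\gamma\in\kk$ is a subobject $V\subset HH^\vee$ in $\SSS$ such that:
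\begin{itemize}
\item[(i)] $\tilde e_Hc_H$ is the identity on every $\one_i$ with $\one_iH\neq0$,
\item[(ii)] $V$ is closed under multiplication,
\item[(iii)] $V\cap C=0$ and $V^\perp=V\oplus C$,
\item[(iv)] $\chi_V=\gamma\chi_H$ as characters of the unital subalgebra $B:=V\oplus C$.
\end{itemize}
\end{defn}

By (ii), $V$ is an ideal of $B$, so (iv) makes sense. The character $\chi_H$ is the restriction of $\tilde e_H$ to $B$. Since $C\subset V^\perp$, it satisfies
\begin{equation}\label{EqIsotropic}
\chi_H|_V=0.
\end{equation}

\subsection{The order associated with a Delannic algebra}

Let $A$ be a Delannic algebra in a finite multitensor category $\TT$. Since $A$ is special, the product algebra $A\times\one$ is separable. Hence its bimodules in $\TT$ form a finite multitensor category $\UU$, see \cite[Sect.~7.11, 7.12]{EGNO}. The unit of $\UU$ is $A\oplus\one$. Let $\SSS$ be the pivotal cover of $\UU$.

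Let $H$ be the object $A$ viewed as an $(A,\one)$-bimodule, and let $H^\vee$ be $A$ viewed as a $(\one,A)$-bimodule. Then $HH^\vee$ is the $A$-bimodule $A\otimes A$, whereas $H^\vee H$ is the object $A$ of $\TT$. By the Frobenius relations, the morphisms
\[c_H=\Delta,\qquad e_H=\epsilon,\qquad\tilde c_H=\eta,\qquad\tilde e_H=m\]
turn $H$ into an object of $\SSS$. Note that $d(H)=\epsilon\eta$.

\begin{prop}\label{PropOrder}
The object $H$ carries a uniform order with constant $\gamma_+$.
\end{prop}
\begin{proof}
We describe morphisms using elements and Sweedler's notation $\Delta(a)=a_1\otimes a_2$. No tensor factors are ever permuted, so all formulas are valid in $\TT$. Put $E=HH^\vee$. The tensor square of $E$ in $\UU$ is $A\otimes A\otimes A$. The multiplication of $E$ is $a\otimes b\otimes c\mapsto a\otimes\epsilon(b)c$, and $\beta(a\otimes b\otimes c)=a\epsilon(b)c$. Condition (i) of Definition \ref{DefOrder} is the relation $m\Delta=\id$.

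\emph{Step 1: Definition of $V$.} For an endomorphism $f$ of $A$ in $\TT$, the formula
\[\pi_f(a\otimes b):=a_1\otimes f(a_2)b\]
defines a bimodule endomorphism of $E$. We have $\pi_f\pi_g=\pi_{f*g}$, $\pi_{\eta\epsilon}=\id$ and $\pi_{\id}=\Delta m$. By Definition \ref{DefDelannic}(i) and (iv), the morphisms $\pi_\pm:=\pi_{\phi_\pm}$ and $\Delta m$ are orthogonal idempotents with sum $\id$. The image of $\Delta m$ is $C$. We let $V$ be the image of $\pi_+$.

\emph{Step 2: Orthogonality.} We compute
\begin{align*}
\beta(\pi_f\otimes E)(a\otimes b\otimes c)&=a_1\,\epsilon(f(a_2)b)\,c=a\,f^t(b)\,c,\\
\beta(E\otimes\pi_g)(a\otimes b\otimes c)&=a\,\epsilon(b_1)\,g(b_2)\,c=a\,g(b)\,c.
\end{align*}
As $\phi_\pm^t=\phi_\mp$, both transposes of $\pi_+$ are equal to $\pi_-$. So $\pi_+$ is a morphism of $\SSS$ and $V$ is a subobject in $\SSS$. Moreover, $V^\perp=\ker\pi_-=V\oplus C$. This is (iii).

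\emph{Step 3: Multiplication.} We have $\epsilon(z1_1)1_2=z$, where $1_1\otimes1_2$ stands for $\Delta\eta$. Hence $\pi_+\otimes\pi_+$ followed by the multiplication of $E$ is given by
\[a\otimes b\otimes c\mapsto a_1\otimes\phi_+(\phi_+(a_2)b)\,c.\]
Composing with $\pi_+$, we obtain
\[a\otimes b\otimes c\mapsto a_1\otimes\phi_+(a_2)\,\phi_+(\phi_+(a_3)b)\,c.\]
These two morphisms agree by transitivity. This is (ii).

\emph{Step 4: The character.} The endomorphism $\tr_{H^\vee}(\pi_+)$ of $H$ is
\[a\mapsto a_1\,\epsilon(\phi_+(a_2))=\gamma_+a.\]
By \eqref{EqSlide}, $\chi_V$ is the partial trace over $E$ of the morphism $BE\to E$ given by $B\otimes\pi_+$ followed by the multiplication. Left multiplication only involves the factor $H$ of $E=HH^\vee$. So the trace over $H^\vee$ yields $\gamma_+$ times the action $BH\to H$, and the trace over $H$ then yields $\gamma_+\chi_H$. This is (iv).
\end{proof}

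\section{Dividing a composition series into blocks}\label{SectCases}

In this section and the next one, $\SSS$ is the pivotal cover of a finite multitensor category, and $V$ is a uniform order with constant $\gamma$ on an object $H\in\SSS$. We denote the length of $C$ by $r$.

\subsection{The blocks and their cases}

Fix a composition series $0=F_0\subset\ldots\subset F_l=H$ of the left $B$-module $H$ in $\SSS$. We use the notation of Lemma \ref{LemFlag}. Since $B\subset P$, we have
\[N=P^\perp\subset B^\perp=V.\]
Thus we obtain subobjects $\bar V:=V/N$ and $\bar B:=B/N$ of $L$. By Lemma \ref{LemFlag}(b), they satisfy $\bar V^\perp=\bar B$ in $L$.

The algebra $\bar B$ has the faithful semisimple module $\bigoplus_aH_a$. By Proposition \ref{PropWedderburn}(a), it is a product of simple algebras. Exactly one factor acts nontrivially on a given $H_a$, and every factor acts nontrivially on some $H_a$. So the factors define a partition of $\{1,\ldots,l\}$. For a block $I$ of this partition, we denote the corresponding factor by $R_I$. It is a unital subalgebra of $L_I:=\bigoplus_{a\in I}L_a$. Being an ideal of $\bar B$, the object $\bar V$ is the product of some of the $R_I$.

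\begin{defn}\label{DefCases}
A block $I$ is called
\begin{itemize}
\item a \emph{point block}, if $R_I\cap\bar V=0$,
\item a \emph{linked block}, if $R_I\subset\bar V$ and $|I|\geq2$,
\item a \emph{null block}, if $R_I\subset\bar V$ and $|I|=1$.
\end{itemize}
\end{defn}

\begin{lem}\label{LemBlocks}
The blocks have the following properties.
\begin{itemize}
\item[(a)] There are exactly $r$ point blocks. Their algebras $R_I$ are isomorphic to the summands $\one_i$ of $C$, each occurring once, and they satisfy $R_I=L_I$.
\item[(b)] If $I$ is linked or null, then $R_I^\perp=R_I$ in $L_I$.
\end{itemize}
\end{lem}
\begin{proof}
The product of the $R_I$ over all point blocks is isomorphic to $\bar B/\bar V=B/V=C$. This gives the first two assertions of (a). The algebra $L$ is the orthogonal direct sum of the $L_I$, and both $\bar V$ and $\bar B$ decompose accordingly. So $\bar V^\perp=\bar B$ means that $(\bar V\cap L_I)^\perp=R_I$ in $L_I$, for every $I$. Now $\bar V\cap L_I$ is zero for a point block, and it is $R_I$ otherwise.
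\end{proof}

\subsection{The local parameters $w_a$ and $t_a$}

The summands $H_a\one_j$ of the simple module $H_a$ are submodules. Hence there is a unique index $j(a)$ with $H_a=H_a\one_{j(a)}$. Let $\Z^{(\kk)}$ be the free abelian group on symbols $[x]$, $x\in\kk$.

\begin{defn}
The \emph{weight} and the \emph{height} of $a\in\{1,\ldots,l\}$ are the scalars
\[w_a:=d(H_a),\qquad t_a:=\sum_{b>a,\ j(b)=j(a)}w_b.\]
The \emph{step} at $a$ is $s_a:=[t_a+w_a]-[t_a]\in\Z^{(\kk)}$.
\end{defn}

\begin{lem}\label{LemWalk}
We have $\sum_as_a=\sum_j\bigl([d(H\one_j)]-[0]\bigr)$.
\end{lem}
\begin{proof}
For a fixed $j$, the objects $H_a$ with $j(a)=j$ are the subquotients of a filtration of $H\one_j$. Dimensions are additive, by Lemma \ref{LemFlag}(d) for the algebra $\one$ and the dual filtration. So the corresponding weights add up to $d(H\one_j)$, and the sum of the corresponding steps telescopes to $[d(H\one_j)]-[0]$.
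\end{proof}

Uniformity translates into the following equations for the heights.

\begin{lem}\label{LemHeights}
Let $I$ be a block. The following identities hold for characters of $R_I$.
\begin{itemize}
\item[(a)] If $I$ is a point block, then $\sum_{a\in I}(t_a-\gamma)\chi_{H_a}=0$.
\item[(b)] If $I$ is linked or null, then
\[\sum_{a\in I}\chi_{H_a}=0\qquad\textnormal{and}\qquad\sum_{a\in I}t_a\chi_{H_a}+\chi_{R_I}=0.\]
\end{itemize}
\end{lem}
\begin{proof}
The module $H_aH_b^\vee$ is zero unless $j(a)=j(b)$, and in that case its character is $w_b\chi_{H_a}$ by \eqref{EqFree}. Lemma \ref{LemFlag}(c) and (d) therefore give $\chi_N=\sum_at_a\chi_{H_a}$ on $B$. We also have $\chi_V=\chi_N+\chi_{\bar V}$ and $\chi_H=\sum_a\chi_{H_a}$. Thus Definition \ref{DefOrder}(iv) becomes
\[\sum_a(t_a-\gamma)\chi_{H_a}+\chi_{\bar V}=0.\]
All modules in this identity are $\bar B$-modules, so we may restrict it to the factor $R_I$. Only the indices $a\in I$ contribute. The restriction of $\chi_{\bar V}$ is zero for a point block, which proves (a). For the other blocks it is $\chi_{R_I}$, and \eqref{EqIsotropic} gives $\sum_{a\in I}\chi_{H_a}=0$. This proves (b).
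\end{proof}

\subsection{Summary of the strategy}

By Lemma \ref{LemWalk}, the sum of all steps only depends on the dimension of $H$. We will compute this sum a second time, block by block. In each of the cases of Definition \ref{DefCases}, Lemma \ref{LemBlocks} controls the algebra $R_I$, and Lemma \ref{LemHeights} then controls the weights and the heights.

\section{The contributions of the blocks}\label{SectThreeCases}

\subsection{The case of point blocks}

\begin{prop}\label{PropPoint}
A point block consists of a single element $a$, and we have $w_a=1$ and $t_a=\gamma$. Hence $s_a=[\gamma+1]-[\gamma]$.
\end{prop}
\begin{proof}
By Lemma \ref{LemBlocks}(a), $L_I=R_I\cong\one_i$ is a simple object. So $I=\{a\}$. Put $X:=H_a$ and $j:=j(a)$. Then $X\in\SSS_{ij}$, and the unit $c_X:\one_i\to XX^\vee$ is an isomorphism. By the zigzag relation
\begin{equation}\label{EqZigzag}
(X\otimes e_X)(c_X\otimes X)=\id_X,
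\end{equation}
the morphism $X\otimes e_X$ is an isomorphism. Tensoring with $X$ is exact and kills no nonzero object of $\SSS_{jj}$. Hence $e_X:X^\vee X\to\one_j$ is an isomorphism, too.

We evaluate $\chi_H$ on the unit of $\bar B$, which is the sum of the units of the simple factors. By \eqref{EqIsotropic}, only the point blocks contribute. By Lemma \ref{LemBlocks}(a), $I$ is the only one of them contributing on $\one_i$. So Definition \ref{DefOrder}(i) gives $\tilde e_Xc_X=\id$, that is, $\tilde e_X=c_X^{-1}$. By the definition of the weight, $\tilde c_X=w_ae_X^{-1}$. The zigzag relation for $\tilde c_X$ and $\tilde e_X$, together with \eqref{EqZigzag}, now yields
\[\id_X=(\tilde e_X\otimes X)(X\otimes\tilde c_X)=w_a\,\id_X.\]
Thus $w_a=1$. Finally, $\chi_X\neq0$, so Lemma \ref{LemHeights}(a) gives $t_a=\gamma$.
\end{proof}

\subsection{The case of linked blocks}

\begin{lem}\label{LemPair}
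A linked block consists of exactly two elements $a$ and $b$, and the projections $R_I\to L_a$ and $R_I\to L_b$ are isomorphisms.
\end{lem}
\begin{proof}
Let $a\in I$ and put $L':=\bigoplus_{b\in I\setminus\{a\}}L_b$. This is the orthogonal complement of $L_a$ in $L_I$. By Lemma \ref{LemBlocks}(b),
\[(R_I+L_a)^\perp=R_I\cap L'=\ker(R_I\to L_a)=0,\]
since $R_I$ is simple and acts nontrivially on $H_a$. Hence $R_I+L_a=L_I$, and the algebra morphism $R_I\to L'$ is an epimorphism. As $L'\neq0$ and $R_I$ is simple, it is an isomorphism. So $L'$ is simple, and it has only one factor $L_b$. Exchanging the roles of $a$ and $b$ finishes the proof.
\end{proof}

\begin{prop}\label{PropLinked}
Let $\{a,b\}$ be a linked block. Then $w_b=-w_a$ and $t_b=t_a+w_a$. Hence $s_a+s_b=0$.
\end{prop}
\begin{proof}
Under the isomorphism $R_I\cong L_a$, the character $\chi_{H_a}$ becomes $\tilde e_{H_a}$. So it is nonzero. By Lemma \ref{LemPair}, the left regular module of $R_I$ is isomorphic to $H_aH_a^\vee$ as well as to $H_bH_b^\vee$. Thus \eqref{EqFree} gives
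\[\chi_{R_I}=w_a\chi_{H_a}=w_b\chi_{H_b}.\]
The first identity of Lemma \ref{LemHeights}(b) says that $\chi_{H_b}=-\chi_{H_a}$, and we infer $w_b=-w_a$. The second one becomes $(t_a-t_b+w_a)\chi_{H_a}=0$, hence $t_b=t_a+w_a$. Therefore $s_b=[t_a]-[t_a+w_a]=-s_a$.
\end{proof}

\subsection{The case of null blocks}

\begin{prop}\label{PropNull}
Let $\{a\}$ be a null block. Then $w_a=0$, and hence $s_a=0$.
\end{prop}
\begin{proof}
Lemma \ref{LemHeights}(b) gives first $\chi_{H_a}=0$ and then $\chi_{R_I}=0$. The algebra $R_I$ has the faithful simple module $H_a$. So Proposition \ref{PropWedderburn}(b) applies, and $d(H_a)=0$.
\end{proof}

\begin{ex}
In the setting of Example \ref{ExVec}, let $H=\kk^3$ with $D=\mathrm{diag}(1,-1,1)$. Let $V$ be spanned by the strictly upper triangular matrices and by $\mathrm{diag}(1,1,0)$. This is a uniform order with constant $0$. The weights are $(1,-1,1)$ and the heights are $(0,1,0)$. The block $\{1,2\}$ is linked, and its steps $[1]-[0]$ and $[0]-[1]$ cancel. The point block $\{3\}$ contributes $[1]-[0]$.
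\end{ex}

\section{Main result: Only the fourth type occurs}\label{SectMain}

We now collect the three cases.

\begin{thm}\label{ThmBalance}
Let $H$ be an object in the pivotal cover of a finite multitensor category, carrying a uniform order with constant $\gamma$. Let $r$ be the number of indices $i$ with $\one_iH\neq0$. Then the following identity holds in $\Z^{(\kk)}$:
\[\sum_j\bigl([d(H\one_j)]-[0]\bigr)=r\bigl([\gamma+1]-[\gamma]\bigr).\]
\end{thm}
\begin{proof}
By Lemma \ref{LemWalk}, the left hand side is the sum of all steps. There are $r$ point blocks by Lemma \ref{LemBlocks}, and each contributes $[\gamma+1]-[\gamma]$ by Proposition \ref{PropPoint}. The other blocks contribute zero by Propositions \ref{PropLinked} and \ref{PropNull}.
\end{proof}

\begin{thm}\label{ThmMain}
Let $\TT$ be a finite multitensor category over an algebraically closed field of any characteristic. Then every nonzero Delannic algebra $A$ in $\TT$ is of type 4.
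\end{thm}
\begin{proof}
We apply Theorem \ref{ThmBalance} to the uniform order of Proposition \ref{PropOrder}. Let $n$ be the length of the unit of $\TT$. For each of its $n$ summands $\one_j$, we have $d(H\one_j)=\dim A$. For the remaining summands of the unit $A\oplus\one$ of $\UU$, we have $H\one_j=0$. Therefore
\begin{equation}\label{EqMain}
n\bigl([\dim A]-[0]\bigr)=r\bigl([\gamma_++1]-[\gamma_+]\bigr),
\end{equation}
where $r\geq1$ since $A\neq0$. The right hand side is nonzero, because $\Z^{(\kk)}$ is free and $\gamma_++1\neq\gamma_+$. Comparing the basis elements with negative coefficient, we get $\gamma_+=0$. Comparing those with positive coefficient, we get $\dim A=1$. Finally, $\gamma_-=0$ by \eqref{EqDim}.
\end{proof}

The zero algebra satisfies the relations of types 2 and 3. It gives a degenerate functor, which has to be excluded in any non-existence statement. We call a linear monoidal functor on $\DD_i$ \emph{nondegenerate} if it sends the generating algebra to a nonzero object. For $i=1$ and a nonzero target, this is automatic.

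\begin{cor}\label{CorMain}
Let $i\in\{1,2,3\}$.
\begin{itemize}
\item[(a)] Over an arbitrary field, there is no nondegenerate linear monoidal functor from $\DD_i$ to the category of finite-dimensional vector spaces.
\item[(b)] Over an algebraically closed field, there is no nondegenerate linear monoidal functor from $\DD_i$ to a finite multitensor category. In particular, there is none to a multifusion category.
\end{itemize}
\end{cor}
\begin{proof}
Such a functor sends the generator to a nonzero Delannic algebra of type $i$. The four types are distinct in every characteristic, so (b) follows from Theorem \ref{ThmMain}. For (a), extend scalars to an algebraic closure.
\end{proof}

Part (a) solves the problem of D\'ecoppet and Snyder. The fourth category has to be left out, by \cite[Thm.~D]{DS}.

\section{Concluding remarks}

\subsection{The role of the characteristic}

Let $\TT=\Vect$. Then $A$ is a product of $r$ matrix algebras, and the homomorphism $\Z^{(\kk)}\to\kk$, $[x]\mapsto x$, turns \eqref{EqMain} into $\dim A=r$. In characteristic zero, this already rules out the dimensions $-1$ and $0$. In characteristic $p$, it would still allow $r\equiv-1$ or $r\equiv0$ modulo $p$. To exclude these possibilities, we need to know that all point blocks have the same height, and that the two steps of a linked block have the same endpoints.

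Note also that for $\TT=\Vect$, an algebra in $\UU$ is an ordinary finite-dimensional algebra with a morphism from $A\times\kk$. So Lemma \ref{LemMulti} is Wedderburn's theorem in this case, and Corollary \ref{CorMain}(a) does not depend on \cite{CST}.

\subsection{The role of finiteness}

Theorem \ref{ThmMain} extends to filtered unions of finite multitensor subcategories, since an algebra is a single object. It does not extend to all tensor categories, not even to the semisimple ones: the first symmetric Delannoy category contains Delannic algebras of all four types \cite[Cor.~1.9]{DS}.

\subsection{Open problems}

Our proof needs the composition factors $H_a$ to have duals. It therefore does not decide whether $\DD_1$, $\DD_2$ or $\DD_3$ can act nondegenerately on the module category of an arbitrary finite-dimensional algebra. We also say nothing about the classification of the algebras of type 4, or about the local abelian envelopes of $\DD_2$ and $\DD_4$, for which we refer to the outlook in \cite{DS}.

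\begin{thebibliography}{EGNO15}

\bibitem[CHS]{CHS}
K.~Coulembier, N.~Harman and A.~Snowden.
\newblock Universal properties of Delannoy categories.
\newblock Preprint.

\bibitem[CST25]{CST}
K.~Coulembier, M.~Stroi\'nski and D.~Tubbenhauer.
\newblock Simple algebras and exact module categories.
\newblock arXiv:2501.06629, 2025.

\bibitem[Del01]{Delorme}
P.~Delorme.
\newblock Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes.
\newblock {\em J. Algebra}, 246:97--174, 2001.

\bibitem[DS26]{DS}
T.~D\'ecoppet and N.~Snyder.
\newblock Planar Delannoy categories.
\newblock arXiv:2612.12652, 2026.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik.
\newblock {\em Tensor categories}.
\newblock Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[HS22]{HS}
N.~Harman and A.~Snowden.
\newblock Oligomorphic groups and tensor categories.
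\newblock arXiv:2204.04526, 2022.

\bibitem[HSS24]{HSS}
N.~Harman, A.~Snowden and N.~Snyder.
\newblock The Delannoy category.
\newblock {\em Duke Math. J.}, 173, 2024.

\bibitem[MRV18]{MRV}
B.~Musto, D.~Reutter and D.~Verdon.
\newblock A compositional approach to quantum functions.
\newblock {\em J. Math. Phys.}, 59:081706, 2018.

\bibitem[Shi15]{Shimizu}
K.~Shimizu.
\newblock The pivotal cover and Frobenius--Schur indicators.
\newblock {\em J. Algebra}, 428:357--402, 2015.

\bibitem[Wan98]{Wang}
S.~Wang.
\newblock Quantum symmetry groups of finite spaces.
\newblock {\em Comm. Math. Phys.}, 195:195--211, 1998.

\bibitem[Wea12]{Weaver}
N.~Weaver.
\newblock Quantum relations.
\newblock {\em Mem. Amer. Math. Soc.}, 215:81--140, 2012.

\end{thebibliography}

\end{document}
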